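\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lemma}[thrm]{Lemma}
\newtheorem{prob}[thrm]{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\AGL}{AGL}

\title[Cayley numbers with many prime factors]{A short proof that Cayley numbers can have arbitrarily many prime factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dobson and Spiga found an infinite set of primes such that every vertex-transitive digraph whose order is a product of distinct primes from the set is a Cayley digraph. We give a short proof of their theorem. The primes are chosen by comparing two series, and a regular cyclic group of automorphisms is then built one prime at a time with the Frattini argument. The classification of the finite simple groups enters only through one crude estimate, and no classification of primitive or quasiprimitive groups is needed.
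\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Groups and digraphs are finite throughout. The arcs of a digraph form an arbitrary set of ordered pairs of vertices, so graphs are a special case. A digraph $\Gamma$ is {\bf vertex-transitive} if $\Aut(\Gamma)$ is transitive on the vertices. It is a {\bf Cayley digraph} if $\Aut(\Gamma)$ has a regular subgroup, and a {\bf circulant} if this subgroup can be taken to be cyclic. We call $n$ a {\bf Cayley number} when all vertex-transitive graphs on $n$ vertices are Cayley graphs.

The study of these numbers goes back to Maru\v si\v c~\cite{Marusic1983}. McKay and Praeger~\cite{McKayP1996} asked whether a Cayley number can have arbitrarily many distinct prime factors, and Dobson and Spiga~\cite{DobsonS} showed that it can. Our purpose is to give a simpler proof of their theorem.

\begin{thrm}[Dobson and Spiga]\label{main}
There is an infinite set $S$ of primes with the following property: if $n$ is a product of distinct members of $S$, then each vertex-transitive digraph on $n$ vertices is a circulant. In particular, every such $n$ is a Cayley number.
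\end{thrm}

The other results of~\cite{DobsonS} follow in a few more lines. (A permutation group is {\bf quasiprimitive} when all its non-trivial normal subgroups are transitive.)

\begin{thrm}[Dobson and Spiga]\label{further}
The set $S$ can be chosen so that, in addition, the following hold whenever $n>1$ is a product of distinct members of $S$ and $G$ is a transitive group of degree $n$:
\begin{description}
\item[(i)] $G$ has a solvable transitive subgroup;
\item[(ii)] if $n$ is composite and $G$ is quasiprimitive, then $G\geq A_n$;
\item[(iii)] $G$ has a semiregular element of prime order.
\end{description}
\end{thrm}

The proof in~\cite{DobsonS} begins with part~{\bf (ii)}. It goes line by line through the table of Liebeck and Saxl~\cite{LiebeckS1985} of primitive groups of degree $mp$ with $m<p$. It also uses the list of groups of prime degree, the structure of quasiprimitive groups of square-free degree, and the Prime Number Theorem for arithmetic progressions. The passage from groups to digraphs is then quoted from Dobson and Maru\v si\v c~\cite{DobsonM2011}.

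We use none of these results. The main observation is that the exceptional groups need not be identified. A simple group $T$ can obstruct the choice of a new prime $p$ only if $p$ divides $|T|$. There are at most $\log_2|T|$ such primes, and this trivial bound is already good enough. Besides textbook group theory, we need only Dirichlet's theorem, the list of the finite simple groups, and three standard facts about them, stated in Section~\ref{sec:simple}. The passage to digraphs is proved in full.

Several ideas are borrowed. From~\cite{DobsonS} we keep the plan of adjoining one large prime at a time, congruent to $-1$ modulo the earlier ones and lying outside a sparse set, and of passing through solvable transitive subgroups. Counting simple groups in order to show that exceptional degrees are rare is the method of Cameron, Neumann and Teague~\cite{CameronNT1982} and of Heath-Brown, Praeger and Shalev~\cite{HeathBrownPS2005}. Lemma~\ref{series} is a much cruder relative of their theorems, which we do not use. Lemma~\ref{solvable} does the work of~\cite[Theorem~4.7]{DobsonM2011}; for its assertion about prime divisors see also~\cite[Theorem~3.1]{DallaVoltaS2007}. Finally, Dobson~\cite{Dobson2000} showed that a graph of order $n$, with $\gcd(n,\phi(n))=1$, is a circulant if it has a solvable transitive group of automorphisms. Lemma~\ref{central} and the proof of Theorem~\ref{main} contain a short proof of this step. The comparison of point stabilisers in Lemma~\ref{central} is a familiar device in that subject.

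\subsection{Structure of the paper}
Section~\ref{sec:basics} contains four lemmas: two produce the primes, and two concern permutation groups. The theorems are deduced in Section~\ref{sec:proofs}, and Section~\ref{sec:comments} has two remarks and a problem.

\section{Basics}\label{sec:basics}

\subsection{Simple groups}\label{sec:simple}

By the classification, all but finitely many non-abelian simple groups are alternating or of Lie type. We write the latter as ${}^tX_\ell(q)$, where $\ell$ is the untwisted rank and $q$ is a prime power. For each pair $(\ell,q)$ there are boundedly many such groups $T$, and the order formulae give $\log|T|=O(\ell^2\log q)$. When $\ell=1$ we have $T=\PSL(2,q)$. We quote three facts, none of which depends on the classification.

\begin{description}
\item[(F1)] There is an absolute constant $c>0$ such that every non-trivial complex representation of a simple group ${}^tX_\ell(q)$ has degree at least $cq^{3\ell/4}$. This is a weak form of the bounds of Landazuri and Seitz~\cite{LandazuriS1974}. (Their bounds are at least a constant multiple of $q^\ell$, except for the Suzuki groups ${}^2B_2(q)$, where the bound is $(q-1)\sqrt{q/2}$.)

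\item[(F2)] A proper subgroup of $\PSL(2,q)$ fixes a point of the projective line or has order at most $\max\{60,q^{3/2}\}$. This is read off from Dickson's list~\cite[II.8.27]{Huppert1967}: a subgroup fixing no point has order at most $\max\{60,2(q+1)\}$ or embeds in $\PGL(2,q_0)$ with $q_0^2\leq q$.

\item[(F3)] If $k\geq 9$, then a proper subgroup of $A_k$ of index less than $\binom k2$ is a point stabiliser~\cite[Theorem~5.2A]{DixonM1996}.
\end{description}

Let $\mathcal T$ be the set of non-abelian simple groups, up to isomorphism, that are not alternating. For $T\in\mathcal T$, let $\mu(T)$ be the least \emph{odd} index of a proper subgroup of $T$. (A Sylow $2$-subgroup shows that this is defined.)

\begin{lemma}\label{series}
The series $\displaystyle\sum_{T\in\mathcal T}\frac{\log_2|T|}{\mu(T)}$ converges.
\end{lemma}

\begin{proof}
We need only consider groups of Lie type. Applying {\bf (F1)} to a permutation representation gives $\mu(T)\geq cq^{3\ell/4}$. So the groups with $\ell\geq2$ contribute at most a constant multiple of
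\[
\sum_{\ell\geq2}\sum_{q\geq2}\frac{\ell^2\log q}{q^{3\ell/4}}
\leq\sum_{\ell\geq2}\frac{\ell^2}{2^{3(\ell-2)/4}}\cdot\sum_{q\geq2}\frac{\log q}{q^{3/2}}<\infty .
\]
Now let $T=\PSL(2,q)$. If $q$ is odd, a subgroup fixing a point of the projective line has index divisible by the even number $q+1$. Hence {\bf (F2)} shows that $\mu(T)$ is at least a constant multiple of $q^{3/2}$, and these groups also make a finite contribution. If $q=2^a$, then by {\bf (F1)} the corresponding term is $O(a/2^{3a/4})$, which is summable over $a$.
\end{proof}

\subsection{Number theory}

Call a positive integer $n$ {\bf good} if it is odd, $\gcd(n,\phi(n))=1$, and every divisor $d>1$ of $n$ satisfies the following two conditions:
\begin{description}
\item[(a)] $d<p^2$, where $p$ is the largest prime factor of $d$;
\item[(b)] every non-abelian simple transitive group of degree $d$ is $A_d$.
\end{description}
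Good numbers are square-free, their divisors are good, and $1$ is good.

\begin{lemma}\label{primes}
There is an infinite set $S$ of primes such that every product of distinct members of $S$ is good.
\end{lemma}

\begin{proof}
It suffices to show that, for every good $m$, there is a prime $p>m$ such that $mp$ is good. We can then start from $m=1$ and repeat.

Say that a prime $p$ is \emph{excluded} if some $T\in\mathcal T$ has order divisible by $p$ and satisfies $\mu(T)\leq mp$. Each $T$ excludes at most $\log_2|T|$ primes, and each of these is at least $\mu(T)/m$. By Lemma~\ref{series},
\[
\sum_{p\text{ excluded}}\frac1p\leq m\sum_{T\in\mathcal T}\frac{\log_2|T|}{\mu(T)}<\infty.
\]
On the other hand, by Dirichlet's theorem~\cite[Chapter~VI]{Serre1973} the sum of $1/p$ over the primes $p\equiv-1\pmod m$ diverges. So we may choose a prime $p>2m+8$ with $p\equiv-1\pmod m$ that is not excluded.

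Since $m$ is odd, $\gcd(m,p-1)=1$. Since also $p>m$, the odd number $mp$ is coprime to $\phi(mp)=\phi(m)(p-1)$. It remains to check {\bf (a)} and {\bf (b)} for the divisors $d$ of $mp$ with $p\mid d$. Condition {\bf (a)} holds because $d\leq mp<p^2$.

Let $T$ be a non-abelian simple transitive group of degree $d$. Then $p$ divides $|T|$, and a point stabiliser has odd index $d\leq mp$. As $p$ is not excluded, $T\cong A_k$ for some $k$. Now $k\geq p>2m+8$, so $d\leq mk<\binom k2$. By {\bf (F3)} we have $d=k$, and hence $T=A_d$.
\end{proof}

\subsection{Permutation groups}

Permutations act on the right. A transitive group is {\bf minimally transitive} if none of its proper subgroups is transitive. The orbits of a normal subgroup of a transitive group have equal length. In particular, in square-free degree, every orbit of a non-trivial normal $p$-subgroup has length $p$.

Recall the Frattini argument: if $P$ is a Sylow subgroup of $N\trianglelefteq G$, then $G=NN_G(P)$. We combine it with the following remark.
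\begin{description}
\item[$(*)$] Let $G=KL$ be transitive, with $K\trianglelefteq G$ and $L\leq G$. If some subgroup of $L$ has the same orbits as $K$, then $L$ is transitive.
\end{description}
Indeed, $L$ permutes the $K$-orbits transitively, and each of them lies in an $L$-orbit.

\begin{lemma}\label{solvable}
Let $G$ be minimally transitive of good degree $n$. Then $G$ is solvable, and every prime dividing $|G|$ divides $n$.
\end{lemma}

\begin{proof}
We argue by induction on $n$. Let $n>1$, and let $N$ be a minimal normal subgroup of $G$.

Suppose that $N=T_1\times\cdots\times T_k$, where the $T_i$ are isomorphic non-abelian simple groups. Since $T_i\trianglelefteq N\trianglelefteq G$, every $T_i$-orbit has length dividing $n$. By {\bf (b)}, on an orbit of length $d>1$ the group $T_i$ acts faithfully as $A_d$. As $|T_i|=d!/2$, the number $d$ is the same for all $i$ and all non-trivial orbits. Let $p$ be its largest prime factor.

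The normaliser of a Sylow $p$-subgroup of $A_d$ is transitive. To see this, take a $d$-cycle $h$, which lies in $A_d$ because $d$ is odd. The $d/p$ disjoint $p$-cycles of $h^{d/p}$ generate a subgroup normalised by $h$, and by {\bf (a)} this is a Sylow $p$-subgroup.

Let $P_i$ be a Sylow $p$-subgroup of $T_i$, and put $P=P_1\times\cdots\times P_k$. We have just seen that $N_{T_i}(P_i)$ has the same orbits as $T_i$. Therefore $N_N(P)=\prod_iN_{T_i}(P_i)$ has the same orbits as $N$. By the Frattini argument and $(*)$, the group $N_G(P)$ is transitive, and so it equals $G$. Since $1<P<N$, this contradicts the minimality of $N$.

Thus $N$ is an abelian $p$-group for some prime $p$, and it induces a cyclic group of order $p$ on each of its orbits. Let $K$ be the kernel of the action of $G$ on the set of these orbits. As $K$ normalises $N$, it embeds in $\AGL(1,p)^{n/p}$, and so it is solvable. The group $G/K$ is minimally transitive of degree $n/p$, because the preimage of a transitive subgroup contains $N$ and is therefore transitive. By induction $G/K$ is solvable, and hence so is $G$.

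Finally, let $\pi$ be the set of primes dividing $n$. A Hall $\pi$-subgroup of $G$ has index coprime to $n$. It is therefore transitive, and equal to $G$.
\end{proof}

The next lemma is the only place where we use the arcs of the digraph.

\begin{lemma}\label{central}
Let $\Gamma$ be a digraph of square-free order, and let $H\leq\Aut(\Gamma)$ be transitive. Suppose that $H$ has a normal $p$-subgroup $P\neq1$ and that $\gcd(|H|,p-1)=1$. Then some automorphism of $\Gamma$ of order $p$ centralises $H$.
\end{lemma}

\begin{proof}
Every vertex stabiliser in $P$ has index $p$, and so is normal in $P$. Fix a vertex $x$ and an element $u\in P\setminus P_x$. As $|\Aut(P/P_x)|=p-1$ is coprime to $|H|$, we have
\begin{equation}\label{eq:centralise}
u^g\in P_xu\qquad\text{whenever $g\in H$ normalises $P_x$.}
\end{equation}
In particular, for $g\in H_x$ we get $x^{ug}=x^{u^g}=x^u$. Thus $H_x$ fixes $x^u$, and
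\[
z\colon x^g\longmapsto x^{ug}\qquad(g\in H)
\]
is a well-defined map on the vertices that commutes with $H$. Its $j$th power sends $x^g$ to $x^{u^jg}$, so $z$ is a permutation of order $p$.

To show that $z\in\Aut(\Gamma)$, it is enough to show that $z$ maps every ordered pair of vertices into its own $H$-orbit. Since $z$ commutes with $H$, we need only consider pairs $(x,y)$. Write $y=x^g$ with $g\in H$. Then $P_y=P_x^g$ and
\[
(x,y)^z=(x^u,y^{u^g})\in x^P\times y^P.
\]
If $P_y\neq P_x$, then $P_x$ moves $y$ and so is transitive on the $p$ points of $y^P$. Hence $x^P\times y^P$ is a single $P$-orbit, and it contains both $(x,y)$ and $(x,y)^z$. If $P_y=P_x$, then $u^g\in P_yu$ by~\eqref{eq:centralise}, and so $(x,y)^z=(x,y)^u$.
\end{proof}

\section{Proof of Theorems~\ref{main} and~\ref{further}}\label{sec:proofs}

Take $S$ from Lemma~\ref{primes}, and let $n$ be a product of distinct members of $S$. Then $n$ is good.

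\begin{proof}[Proof of Theorem~$\ref{main}$]
Let $\Gamma$ be a vertex-transitive digraph of order $n$, and put $A=\Aut(\Gamma)$. Among the abelian subgroups of $A$ with transitive centraliser in $A$, choose one, $Z$, of largest order. (The trivial subgroup is a candidate.) Since $C_A(Z)$ is transitive, $Z$ is semiregular. If $Z$ is transitive, then it is a regular abelian group of square-free order, hence cyclic, and we are done. Suppose that it is not.

Let $M$ be a minimally transitive subgroup of $C_A(Z)$, and put $G=MZ$. Then $Z$ is central in $G$, and $|Z|$ divides $n$. By Lemma~\ref{solvable}, the group $G$ is solvable and every prime dividing $|G|$ divides $n$. In particular $\gcd(|G|,\phi(n))=1$.

Let $K$ be the kernel of the action of $G$ on the set of $Z$-orbits, and let $N/K$ be a minimal normal subgroup of $G/K$. Then $N/K$ is a $p$-group for some prime $p$. This prime divides the degree $n/|Z|$ of $G/K$, so $p\nmid|Z|$.

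Let $P$ be a Sylow $p$-subgroup of $N$, and put $H=N_G(P)$. We have $N=KP$, so the Frattini argument gives $G=KH$. Moreover $Z\leq H$, and $Z$ has the same orbits as $K$. By $(*)$, the group $H$ is transitive.

Since $p-1$ divides $\phi(n)$, Lemma~\ref{central} applies. It gives an element $z\in A$ of order $p$ that centralises $H$, and hence $Z$. Now $\langle Z,z\rangle$ is an abelian group of order $p|Z|$ centralised by the transitive group $H$. This contradicts the choice of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{further}$]
Part {\bf (i)} is immediate from Lemma~\ref{solvable}.

For {\bf (ii)}, let $N$ be a minimal normal subgroup of $G$. It is transitive and $n$ is not a prime power, so $N=T_1\times\cdots\times T_k$ with isomorphic non-abelian simple factors. By {\bf (b)}, all orbits of all the $T_i$ have the same length $d$, where $d\mid n$ and $T_i\cong A_d$. For a point $x$, the index $n=|N:N_x|$ divides $|N:\prod_i(T_i)_x|=d^k$. As $n$ is square-free, $d=n$ and $T_1=A_n$.

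For {\bf (iii)} we use the classical argument for degree $mp$ with $m<p$ (compare~\cite{Marusic1981}). Let $p$ be the largest prime factor of $n$, and let $P$ be a Sylow $p$-subgroup of $G$. The $P$-orbits have length divisible by $p$. By {\bf (a)} they all have length $p$, and there are fewer than $p$ of them. The kernels of $P$ on these orbits have index $p$, so they do not cover $P$. An element of $P$ outside their union induces a $p$-cycle on every orbit.
\end{proof}

\section{Comments}\label{sec:comments}

The regular subgroup found above need not lie in a given transitive subgroup of $\Aut(\Gamma)$, so some step like Lemma~\ref{central} is unavoidable. For distinct $p,r\in S$, let $V$ be the group of vectors in $\mathbb F_r^{\,p}$ with coordinate sum zero. The subgroup $V\rtimes C_p$ of $C_r\wr C_p$ is transitive of degree $pr$. It has no element of order $pr$, and therefore no regular subgroup.

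Like the proof in~\cite{DobsonS}, ours depends on the classification of the finite simple groups, which we use only in Lemma~\ref{series}. Removing it appears to be difficult. By a theorem of Schur~\cite[Theorem~25.3]{Wielandt1964}, a primitive group of composite degree containing a regular cyclic subgroup is $2$-transitive. Applied to orbital digraphs, Theorem~\ref{main} thus implies that every primitive group whose degree is a composite product of distinct members of $S$ is $2$-transitive. Classification-free results of this kind were obtained by Wielandt~\cite[Chapter~V]{Wielandt1964} in degree $2p$ and by Neumann~\cite{Neumann} in degree $3p$, and Neumann reports that the calculations seem prohibitive already in degree $4p$.

\begin{prob}
Prove Theorem~$\ref{main}$ without the classification of the finite simple groups.
\end{prob}

\end{document}
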